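\documentclass[12pt,oneside,a4paper,abstract=true]{scrartcl}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\LARGE A short proof of the rigidity of axisymmetric marginally outer trapped two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{GM2025}, G.~J.~Galloway and A.~Mendes considered axisymmetric, weakly outermost, marginally outer trapped surfaces in initial data sets with $\mu-|J|\ge c>0$. They bounded the area by $4\pi/(c+\omega)$, where $\omega$ measures rotation, and obtained a local splitting when equality holds and the surface minimizes both area and $\omega$. We give a short, self-contained proof of their theorem. The new observation is that a small bump at a pole always lowers $\omega$, unless $\omega=0$. Rotation is thus excluded at the outset, and the splitting argument requires no symmetry.
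\end{abstract}

\section{Introduction}

A positive lower bound on scalar curvature limits the size of stable minimal surfaces in a three-manifold, and the extremal case is often rigid. Bray, Brendle, and Neves \cite{BBN} showed that if the scalar curvature is at least $2c>0$, then an area-minimizing sphere has area at most $4\pi/c$, and that equality forces a neighborhood of it to be a round cylinder.

For initial data sets in general relativity, the role of minimal surfaces is played by marginally outer trapped surfaces (MOTS). Galloway and Mendes \cite{GM2018} carried the above result over to MOTS. They also noted that, in axisymmetry, a stability inequality of Jaramillo, Reiris, and Dain \cite{JRD} improves the bound to $4\pi/(c+\omega)$, where $\omega\ge0$ is positive whenever the angular momentum is nonzero. The main theorem of their recent paper \cite{GM2025} establishes this bound for weakly outermost MOTS, together with a splitting statement for the equality case.

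The proof in \cite{GM2025} carries the rotation through the whole argument. It uses a refined stability inequality, an equivariant foliation, and normal forms for the Killing field and the tensor $K$. Only in the last step, by comparing with tilted graphs in the product metric already obtained, does it find that $\omega=0$.

Here we show that this last step can be taken first. The number $\omega$ is the average of a density that is small near a pole on \emph{every} axisymmetric surface, whatever its slope. Adding area near a pole therefore lowers the average. So a sphere that minimizes $\omega$ has $\omega=0$, and none of the tools just listed is needed.

The other ingredients have known sources. The divergence identity of Section~\ref{sec:prelim} goes back to Galloway and Schoen \cite{GS}, and the symmetry of the principal eigenfunction to Andersson, Mars, and Simon \cite[Section~8]{AMS}. Once $\omega=0$, the splitting is that of \cite[Section~3.2]{GM2018}, which rests on a foliation argument of Galloway \cite{G}. We prove it in full along the same lines, with two shortcuts. The linearized problem reduces to the Laplacian, so no adjoint operator enters, and one identity, applied to $K$ and to $-K$, settles the equality case.

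\medskip

Section~\ref{sec:prelim} fixes notation and states the two facts about MOTS that we quote. Section~\ref{sec:area} proves the area bound. Section~\ref{sec:pole} contains the new observation (Lemma~\ref{lem:pole}), and Section~\ref{sec:foliation} constructs the foliation. The theorem (Theorem~\ref{thm:main}) is stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and orientable, and surfaces are closed, connected, and embedded. An \emph{initial data set} $(M^3,g,K)$ consists of a Riemannian three-manifold and a symmetric $(0,2)$-tensor $K$. With $R$ the scalar curvature and $\tau=\tr K$, its energy and momentum densities are
\[
\mu=\tfrac12(R-|K|^2+\tau^2),\qquad J=\div K-d\tau .
\]
Throughout, we assume that $\mu-|J|\ge c$ for a constant $c>0$.

Let $\Sigma$ be a surface with outward unit normal $\nu$, second fundamental form $A$, mean curvature $H=\tr A=\div_\Sigma\nu$, and Gaussian curvature $\kappa$. Put
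\[
\chi^\pm=K|_\Sigma\pm A,\qquad \theta^\pm=\tr\chi^\pm ,
\]
and let $X$ be the vector field on $\Sigma$ dual to $K(\nu,\cdot)|_\Sigma$. The surface is a \emph{MOTS} if $\theta^+\equiv0$. We quote two standard facts.

First, under a variation of $\Sigma$ with velocity $\phi\nu$,
\begin{equation}\label{eq:variation}
\p_t\theta^+=L\phi+\theta^+\big(\tau-\tfrac12\theta^+\big)\phi,
\end{equation}
where, with $\Delta$, $\nabla$, and $\div$ taken on $\Sigma$,
\[
L\phi=-\Delta\phi+2\langle X,\nabla\phi\rangle+\big(\kappa-\mu-J(\nu)-\tfrac12|\chi^+|^2+\div X-|X|^2\big)\phi
\]
(see \cite[Lemma~3.1]{AMS}, and \cite[Section~3.2]{GM2018} for this form).

Second, $L$ has a real \emph{principal eigenvalue} $\lambda_1$, whose eigenspace is spanned by a smooth positive function $u$ \cite[Lemma~4.1]{AMS}. A MOTS is \emph{stable} if $\lambda_1\ge0$.

\paragraph{The basic identity.}
Given a function $\phi>0$ on $\Sigma$, set
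\[
Y^\pm=X\mp\nabla\ln\phi,\qquad
E^\pm=\big(\mu\pm J(\nu)-c\big)+\tfrac12|\chi^\pm|^2+|Y^\pm|^2 .
\]
Each of the three summands of $E^\pm$ is nonnegative. Expanding $\div Y^+-|Y^+|^2$ gives
\begin{equation}\label{eq:pointwise}
\frac{L\phi}{\phi}=\div Y^++\kappa-c-E^+ ,
\end{equation}
and hence
\begin{equation}\label{eq:integral}
\int_\Sigma\frac{L\phi}{\phi}+\int_\Sigma E^++c\,|\Sigma|=\int_\Sigma\kappa .
\end{equation}
Replacing $K$ by $-K$ preserves $\mu$ and reverses $J$ and $X$. It therefore preserves the energy condition, turns $\theta^+$ into $-\theta^-$, and turns $E^+$ into $E^-$.

\paragraph{Axisymmetry.}
Near $\Sigma$ we use Fermi coordinates $(s,x)\mapsto\exp_x(s\nu_x)$, and we write $\Sigma_f$ for the graph $s=f(x)$.

Let $\eta$ be a Killing field of $g$ whose flow $\psi_a$ preserves $K$. A surface or function is \emph{axisymmetric} if it is invariant under this flow. If $\Sigma$ is axisymmetric, then $\psi_a$ preserves $\nu$ and maps normal geodesics to normal geodesics, so
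\begin{equation}\label{eq:flow}
\psi_a(s,x)=(s,\psi_a(x)).
\end{equation}
In particular, $\eta\perp\p_s$, and graphs of axisymmetric functions are axisymmetric.

On an axisymmetric surface $\Sigma$, let $X^\eta$ be the orthogonal projection of $X$ onto the span of $\eta$. Thus $|X^\eta|=|K(\eta/|\eta|,\nu)|$ where $\eta\ne0$, and $X^\eta=0$ elsewhere. Define
\[
\omega(\Sigma)=\frac1{|\Sigma|}\int_\Sigma|X^\eta|^2 .
\]

\section{Area bound and infinitesimal rigidity}\label{sec:area}

The bound comes from inserting the principal eigenfunction in \eqref{eq:integral}. We never differentiate $X^\eta$, so the zeros of $\eta$ need no special treatment.

\begin{proposition}\label{prop:area}
An axisymmetric stable MOTS $\Sigma$ is a two-sphere and satisfies
\[
\big(c+\omega(\Sigma)\big)|\Sigma|\le4\pi .
\]
If $|\Sigma|=4\pi/c$, then the principal eigenfunction $u$ satisfies
\begin{equation}\label{eq:laplace}
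L(uv)=-u\,\Delta v\qquad\text{for all } v\in C^2(\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
The flow preserves $g$, $K$, $\Sigma$, and $\nu$, so it commutes with $L$. Hence $u\circ\psi_a$ is a multiple of $u$. The two functions have the same maximum, so they are equal, and therefore $\nabla u\perp\eta$.

Take $\phi=u$. The projection of $Y^+=X-\nabla\ln u$ onto $\eta$ is then $X^\eta$, so $E^+\ge|Y^+|^2\ge|X^\eta|^2$. Since $\lambda_1\ge0$, identity \eqref{eq:integral} gives
\[
0<\big(c+\omega(\Sigma)\big)|\Sigma|\le\lambda_1|\Sigma|+\int_\Sigma E^++c\,|\Sigma|=\int_\Sigma\kappa .
\]
By Gauss--Bonnet, $\Sigma$ is a sphere and the right-hand side is $4\pi$.

If $c|\Sigma|=4\pi$, it follows that $\lambda_1=0$ and $E^+\equiv0$, whence $Y^+\equiv0$. Now \eqref{eq:laplace} follows from the product rule
\[
L(uv)=v\,Lu-u\,\Delta v+2u\langle Y^+,\nabla v\rangle. \qedhere
\]
\end{proof}

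\section{Pole lemma}\label{sec:pole}

The next lemma holds for any axisymmetric sphere. It uses neither the MOTS equation nor the energy condition.

\begin{lemma}[Pole lemma]\label{lem:pole}
Let $\Sigma$ be an axisymmetric two-sphere with $\omega(\Sigma)>0$. Then $\omega(\Sigma_f)<\omega(\Sigma)$ for some positive axisymmetric function $f$, which can be taken arbitrarily small in $C^1$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is a sphere, $\eta$ has a zero $p\in\Sigma$. Since $\omega(\Sigma)>0$, the Killing field $\eta|_\Sigma$ is nontrivial, so its derivative at $p$ is a nonzero skew map. Hence $d\psi_a$ runs through all rotations of $T_p\Sigma$, while fixing $\nu_p$. As $K_p$ is invariant under these rotations, $K_p(\nu_p,\cdot)$ vanishes on $T_p\Sigma$, and $K_p|_\Sigma$ is a multiple of the metric. In other words, at $p$,
\[
K(e,n)=0\quad\text{for all orthonormal pairs $e,n$ with $e\perp\p_s$.}
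\]
On any axisymmetric surface $S$ near $p$, the vectors $e=\eta/|\eta|$ and $n=\nu_S$ are orthonormal, and $e\perp\p_s$. By continuity of $K$,
\begin{equation}\label{eq:small}
\sup_{S\cap B_r(p)}|X^\eta|\to0\quad\text{as } r\to0,\quad\text{uniformly in } S.
\end{equation}

Take normal coordinates $x$ on $\Sigma$ centered at $p$, in which the flow acts by rotations. Fix a smooth radial function $b\ge0$ on $\R^2$, not identically zero, with compact support in the open unit disk. Let $S_r$ be the graph of $f_r(x)=r\,b(x/r)$, extended by zero. It is axisymmetric, and it differs from $\Sigma$ only over the disk $|x|<r$.

Within distance $O(r)$ of $p$, the metric $g$ in the coordinates $(s,x)$ is Euclidean up to $O(r)$. Therefore
\[
|S_r|=|\Sigma|+\beta r^2+o(r^2),\qquad
\beta=\int_{\R^2}\Big(\sqrt{1+|Db|^2}-1\Big)\,dx>0 .
\]
The parts of $S_r$ and $\Sigma$ over the disk have area $O(r^2)$, so by \eqref{eq:small} each contributes $o(r^2)$ to the integral of $|X^\eta|^2$. Thus, for small $r$,
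\[
\omega(S_r)=\frac{\omega(\Sigma)|\Sigma|+o(r^2)}{|\Sigma|+\beta r^2+o(r^2)}<\omega(\Sigma).
\]
By dominated convergence, the strict inequality persists for the graph of $f=f_r+\delta$ when the constant $\delta>0$ is small. This function is as small in $C^1$ as we wish if $b$ and $\delta$ are chosen small.
\end{proof}

\section{Foliation lemma}\label{sec:foliation}

We use the construction of \cite{G}. In view of \eqref{eq:laplace}, the only linear equation to be solved is Poisson's equation. The Killing field plays no part here.

\begin{lemma}[Foliation lemma]\label{lem:foliation}
Let $\Sigma$ be a MOTS on which \eqref{eq:laplace} holds for some smooth $u>0$. Then $\Sigma$ has an outer neighborhood $U\cong[0,\e)\times\Sigma$ on which
\[
g=\phi^2dt^2+g_t,\qquad\phi>0,
\]
such that $\Sigma_0=\Sigma$ and $\theta^+$ is a constant $k(t)$ on each slice $\Sigma_t=\{t\}\times\Sigma$.
\end{lemma}

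\begin{proof}
Fix $0<\gamma<1$, and let $\Theta(f)$ be the expansion $\theta^+$ of $\Sigma_f$, regarded as a function on $\Sigma$. The map
\[
\Phi(v,k)=\Big(\Theta(uv)-k,\ \int_\Sigma v\Big)
\]
is smooth from a neighborhood of the origin in $C^{2,\gamma}(\Sigma)\times\R$ to $C^{0,\gamma}(\Sigma)\times\R$. By \eqref{eq:variation} and \eqref{eq:laplace}, its derivative at the origin is
\[
(v,k)\mapsto\Big(-u\,\Delta v-k,\ \int_\Sigma v\Big).
\]
This is an isomorphism. Indeed, given $h$, the equation $-\Delta v=(h+k)/u$ is solvable for exactly one $k$, namely the one for which the right-hand side has integral zero, and then $v$ is determined by $\int_\Sigma v$.

The inverse function theorem yields a smooth path $(v_t,k(t))$ through the origin with $\Phi(v_t,k(t))=(0,t|\Sigma|)$. By elliptic regularity, $v_t(x)$ is smooth in $(t,x)$. The derivative above sends $(1,0)$ to $(0,|\Sigma|)$, so $\p_tv_t=1$ at $t=0$. The graphs $\Sigma_t$ of $uv_t$ thus leave $\Sigma$ with velocity $u\nu$, and for small $t\ge0$ they foliate an outer neighborhood. Identifying the leaves by the flow of $\nabla t/|\nabla t|^2$, with the gradient taken in $M$, puts $g$ in the stated form.
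\end{proof}

\section{Main result: Local splitting}\label{sec:main}

Let $\Sigma$ be a separating MOTS. By a \emph{competitor} we mean a surface that lies in the exterior of $\Sigma$ and is homologous to $\Sigma$. We call $\Sigma$ \emph{weakly outermost} if no competitor has $\theta^+<0$ everywhere, and \emph{outer area-minimizing} if no competitor has smaller area. An axisymmetric $\Sigma$ \emph{minimizes $\omega$} if no axisymmetric competitor has smaller $\omega$.

The comparison class for $\omega$ is left implicit in \cite{GM2025}, where the proof uses axisymmetric graphs over $\Sigma$. We shall need only such graphs, and only those in an arbitrarily small $C^1$-neighborhood of $\Sigma$.

\begin{theorem}[Galloway--Mendes \cite{GM2025}]\label{thm:main}
Suppose that $(M^3,g,K)$ satisfies $\mu-|J|\ge c>0$ and admits a nontrivial Killing field $\eta$ preserving $K$. Let $\Sigma$ be an axisymmetric weakly outermost MOTS, and put $\omega=\omega(\Sigma)$. Then $\Sigma$ is a two-sphere and
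\begin{equation}\label{eq:main}
|\Sigma|\le\frac{4\pi}{c+\omega}.
\end{equation}
Suppose further that \eqref{eq:main} is an equality, and that $\Sigma$ is outer area-minimizing and minimizes $\omega$. Then, on an outer neighborhood $U\cong[0,\e)\times\Sigma$:
\begin{enumerate}
\item[\em (1)] $g=dt^2+g_\Sigma$, where $g_\Sigma$ is round with Gaussian curvature $c$;
\item[\em (2)] $K=\alpha(t)\,dt\otimes dt$ for some function $\alpha$;
\item[\em (3)] $\mu=c$ and $J=0$;
\item[\em (4)] every slice $\Sigma_t$ is axisymmetric, with $\chi^\pm=0$, $|\Sigma_t|=4\pi/c$, and $\omega(\Sigma_t)=0$. In particular, its angular momentum $\frac1{8\pi}\int_{\Sigma_t}K(\nu,\eta)$ vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\lambda_1<0$, then by \eqref{eq:variation} the variation with velocity $u\nu$ produces competitors with $\theta^+<0$. Hence $\Sigma$ is stable, and Proposition~\ref{prop:area} gives the first assertion.

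Now make the further assumptions. By Lemma~\ref{lem:pole}, $\omega=0$, so $|\Sigma|=4\pi/c$. Proposition~\ref{prop:area} and Lemma~\ref{lem:foliation} then provide a foliation by spheres $\Sigma_t$ with normal speed $\phi$ and constant expansion $k(t)$. On each leaf, divide \eqref{eq:variation} by $\phi$ and integrate. By \eqref{eq:integral} and $4\pi=c|\Sigma|$,
\begin{equation}\label{eq:ode}
k'\int_{\Sigma_t}\frac1\phi-k\int_{\Sigma_t}\Big(\tau-\frac k2\Big)
=-c\big(|\Sigma_t|-|\Sigma|\big)-\int_{\Sigma_t}E^+ .
\end{equation}
Both terms on the right are nonpositive, the first because $\Sigma$ is outer area-minimizing. So $k'\le\xi k$ for a continuous function $\xi(t)$, and $k(0)=0$ gives $k\le0$. As $\Sigma$ is weakly outermost, $k\equiv0$. Returning to \eqref{eq:ode}, we get
\[
|\Sigma_t|=|\Sigma|\qquad\text{and}\qquad E^+\equiv0 .
\]

For $t>0$, every small deformation of $\Sigma_t$ is a competitor, so $\Sigma_t$ is a local minimum of area and $H=0$. By continuity, this holds at $t=0$ too. Hence $\theta^-=\theta^+-2H=0$, that is, the leaves are also MOTS for the data $(M,g,-K)$. Identity \eqref{eq:ode} for these data gives $E^-\equiv0$.

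The vanishing of $E^+$ and $E^-$ means that, on each leaf and for both signs,
\[
K|_{\Sigma_t}\pm A=0,\qquad X\mp\nabla\ln\phi=0,\qquad\mu\pm J(\nu)=c .
\]
Thus $A=0$, $K|_{\Sigma_t}=0$, $X=0$, $\phi=\phi(t)$, and $\mu=c$. The four conclusions now follow.
\begin{itemize}
\item We have $\p_tg_t=2\phi A=0$, and after reparametrizing $t$ we may take $\phi=1$. Since $L\phi=k'=0$, equation \eqref{eq:pointwise} reduces to $\kappa=c$. This is (1).
\item Since $\mu=c$, the energy condition forces $J=0$. This is (3).
\item Since $K|_{\Sigma_t}=0$ and $X=0$, we have $K=\alpha\,dt\otimes dt$ for some function $\alpha$ on $U$. As $dt$ is parallel, $0=J=(\p_t\alpha)\,dt-d\alpha$, so $\alpha$ depends only on $t$. This is (2).
\item By (1), $t$ is the Fermi coordinate $s$, so the slices are axisymmetric by \eqref{eq:flow}. They have $\chi^\pm=0$, area $4\pi/c$, and $X=0$. This is (4). \qedhere
\end{itemize}
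\end{proof}

\begin{remark}
Since $\omega\ge0$ on every axisymmetric surface, Lemma~\ref{lem:pole} shows that an axisymmetric sphere minimizes $\omega$ if and only if $X^\eta\equiv0$ on it. The rigidity part of Theorem~\ref{thm:main} is therefore exactly the axisymmetric case of the splitting theorem in \cite{GM2018}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AMS}
L.~Andersson, M.~Mars, and W.~Simon,
\emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes},
Adv. Theor. Math. Phys. \textbf{12} (2008), 853--888.

\bibitem{BBN}
H.~Bray, S.~Brendle, and A.~Neves,
\emph{Rigidity of area-minimizing two-spheres in three-manifolds},
Comm. Anal. Geom. \textbf{18} (2010), 821--830.

\bibitem{G}
G.~J.~Galloway,
\emph{Rigidity of marginally trapped surfaces and the topology of black holes},
Comm. Anal. Geom. \textbf{16} (2008), 217--229.

\bibitem{GM2018}
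G.~J.~Galloway and A.~Mendes,
\emph{Rigidity of marginally outer trapped $2$-spheres},
Comm. Anal. Geom. \textbf{26} (2018), 63--83.

\bibitem{GM2025}
G.~J.~Galloway and A.~Mendes,
\emph{Stability and rigidity of axisymmetric marginally outer trapped two-spheres},
preprint (2025), arXiv:2511.02480.

\bibitem{GS}
G.~J.~Galloway and R.~Schoen,
\emph{A generalization of Hawking's black hole topology theorem to higher dimensions},
Comm. Math. Phys. \textbf{266} (2006), 571--576.

\bibitem{JRD}
J.~L.~Jaramillo, M.~Reiris, and S.~Dain,
\emph{Black hole area--angular-momentum inequality in nonvacuum spacetimes},
Phys. Rev. D \textbf{84} (2011), 121503.

\end{thebibliography}

\end{document}
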